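# Sharp asymptotics for the minimum positive square energy of a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s^+(G)$ and $s^-(G)$ be the sums of the squares of the positive and of the negative adjacency eigenvalues of a graph $G$. We prove that the minimum of $s^+$ over graphs with $m$ edges is $(2+o(1))(2m)^{6/7}$. We also prove a degree-sequence bound, which gives $s^+\ge(2-o(1))\delta^{2/3}n$ for all $n$-vertex graphs of minimum degree $\delta\to\infty$. Finally, the maximum of $s^-/s^+$ over $n$-vertex graphs is $(\frac12+o(1))n^{1/4}$. Generalized quadrangles are asymptotically extremal in all three problems.

## 1. Introduction

Graphs are finite and simple. We write $n$, $m$, $d_v$ and $\lambda$ for the order, size, degrees and largest eigenvalue.

### Previous results

Zhang [Z] bounded the square energies from below in terms of $m$ and in terms of $n$.

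**Edges.** Zhang proved
$$s^+(G)=\Omega\big(m^{6/7}/(\log\log m)^{8/3}\big)$$
and conjectured that the double logarithm can be removed. He also proved $s^-/s^+\le 2n^{1/4}$, and $s^+\ge(k/4)^{2/3}n$ for $k$-regular graphs. An example of Elphick and Linz [EL] shows that these exponents are optimal.

**Vertices.** Zhang proved $\min(s^+,s^-)\ge n-\gamma$, where $\gamma$ is the domination number. For connected graphs, Liu, Tang and Zhang [LTZ] improved this to $n-1$, as conjectured by Elphick, Farber, Goldberg and Wocjan. Akbari, Hu and Liu [AHL] proved $s^+\ge n$ for connected graphs of minimum degree at least two, other than cycles.

### New results

We replace Zhang's edge bound by an asymptotic formula.

**Theorem 1.** As $m\to\infty$,
$$\min\{s^+(G): G\text{ has }m\text{ edges}\}=(2+o(1))(2m)^{6/7}.$$

For large minimum degree, the next theorem improves the vertex bounds for $s^+$ by an unbounded and asymptotically optimal factor. It needs no regularity assumption.

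**Theorem 2.** For every $\varepsilon>0$ there is $D$ such that every graph satisfies
$$s^+(G)\ge(2-\varepsilon)\sum_{v:\,d_v\ge D}d_v^{2/3}.$$
Also, $s^+(G)\ge c_0\sum_v d_v^{2/3}$ for an absolute constant $c_0>0$. As $\delta\to\infty$,
$$\inf\{s^+(G)/n: G\text{ has minimum degree at least }\delta\}=(2+o(1))\delta^{2/3}.$$

**Theorem 3.** As $n\to\infty$, the maximum of $s^-/s^+$ over $n$-vertex graphs with at least one edge is $(\frac12+o(1))n^{1/4}$.

We also prove an inequality with no error term.

**Theorem 4.** Every graph satisfies
$$s^+(G)\ge\sum_{uv\in E(G)}\frac{2}{1+(d_ud_v)^{1/6}}.$$
Consequently $s^+\ge 2m/(1+\lambda^{1/3})$ and $s^+\ge m^{6/7}$. All three bounds are attained by $K_2$.

The two consequences in Theorem 4 are not stated in [AHL], but they also follow from the moment argument in its Lemma 3.1, applied at every vertex with $\lambda$ as the eigenvalue bound. That route gives $s^+\ge(1-o(1))(2m)^{6/7}$, half the true minimum. Our main contributions are the sharp constants and the bound for arbitrary degree sequences.

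We claim no new lower bound for $s^-$. Since $s^-(K_n)=n-1$, Theorem 2 has no analogue for $s^-$.

### Method

Here is an informal outline for a $d$-regular graph in which the positive part of the adjacency matrix has constant diagonal $a$. The large entries of this matrix contribute at least $a^2$ per vertex to $s^+$. Triangle counting shows that the small entries contribute at least about $d/a$. These two estimates alone give the constant $3/2^{2/3}<2$. A Krein-type inequality shows that the large entries also contribute at least about $d/a$, and this raises the constant to $2$. A separate argument handles edges whose ends have very different degrees.

Triangle counting in this setting comes from Räty, Sudakov and Tomon [RST] and from [Z]. Vertex deletion and partitioning by degrees also appear in [Z]. Krein-type inequalities and Hadamard products have been applied to general graphs in [I] and [JMTZ]. The proof of Theorem 4 is a variant of the correlation-matrix method described in [LTZ].

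## 2. Preliminaries and proof of Theorem 4

Write the adjacency matrix as $A=P-N$, where $P,N\succeq0$ and $PN=0$. Put
$$s=s^+(G)=\|P\|_F^2,\qquad a_i=P_{ii}=N_{ii},\qquad p_i=\sum_jP_{ij}^2 .$$
Then $\sum_i p_i=s$, $a_i^2\le p_i$ and $(N^2)_{ii}=d_i-p_i\ge0$.

A sum $\sum_{i\sim j}$ runs over the $2m$ ordered adjacent pairs. We write $\|\cdot\|$ for the operator norm, $\langle\cdot,\cdot\rangle$ for the Frobenius inner product, $\circ$ for the entrywise product, and $X[U]$, $X[U,V]$ for submatrices. The constants in $O(\cdot)$, $\ll$ and $\gg$ are absolute. Recall that $\|X\|^2$ is at most the product of the largest absolute row sum and the largest absolute column sum of $X$.

We use the following facts.

**(F1)** If $Y$ is entrywise nonnegative, then $\langle N,Y\rangle\le\langle P,Y\rangle$. Since $\operatorname{tr}A^3\ge0$, we also have $\operatorname{tr}N^3\le\operatorname{tr}P^3\le\lambda s\le s^{3/2}$.

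**(F2)** By the Schur product theorem, $N\circ N\circ N\succeq0$ and
$$H:=N\circ N=A+P\circ P-2A\circ P\succeq0 .$$
The matrix $H$ is entrywise nonnegative, with row sums $d_i-p_i$.

**(F3)** Since $A[U]\preceq P[U]$, Weyl monotonicity gives $s^+(G[U])\le\|P[U]\|_F^2$. Hence, as in [Z], $s^+$ is superadditive over vertex-disjoint induced subgraphs, and $s^+(G-i)\le s-p_i$.

**(F4)** If $G$ has no isolated vertices, then $n\le2s$. This is proved in [Z].

**(F5)** The Rayleigh quotient of $(\sqrt{d_i})_i$ gives $\sum_{i\sim j}\sqrt{d_id_j}\le2m\lambda$. By Jensen's inequality, $\sum_{i\sim j}\varphi(\sqrt{d_id_j})\ge2m\varphi(\lambda)$ for every convex decreasing $\varphi$ on $(0,\infty)$.

**(F6)** For each prime power $q$, let $\Gamma_q$ be the collinearity graph of a generalized quadrangle of order $(q,q^2)$; see [EL, Theorem 4]. It has $(q+1)(q^3+1)$ vertices and is regular of degree $q(q^2+1)$. Its other eigenvalues are $q-1$, with multiplicity $q^2(q^2+1)$, and $-q^2-1$. Thus
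$$n\sim q^4,\qquad 2m\sim q^7,\qquad s^+\sim2q^6,\qquad s^-\sim q^7 .$$

**Proof of Theorem 4.** Assume $m\ge1$ and discard isolated vertices. Then every $a_i$ is positive, since $a_i=0$ would force row $i$ of both $P$ and $N$ to vanish. Put $g_{ij}=\sqrt{a_ia_j}$, so that $|P_{ij}|,|N_{ij}|\le g_{ij}$. For $i\sim j$ put $t_{ij}=1-P_{ij}=-N_{ij}$ and $h_{ij}=\sqrt{d_id_j}$.

Let $s_0$ be the sum of $P_{ij}^2$ over all $(i,j)$ with $A_{ij}=0$, including the diagonal. By (F2), $\sum_{i,j}N_{ij}^3/g_{ij}\ge0$, and hence
$$s_0\ge\sum_{i\sim j}\frac{t_{ij}^3}{g_{ij}} .$$
We also have
$$s_0\ge\sum_ia_i^2=\frac12\sum_{i\sim j}\Big(\frac{a_i^2}{d_i}+\frac{a_j^2}{d_j}\Big)\ge\sum_{i\sim j}\frac{g_{ij}^2}{h_{ij}}. \tag{1}$$
Therefore, suppressing indices,
$$s\ge\sum_{i\sim j}\Big[(1-t)^2+\frac{2t^3}{3g}+\frac{g^2}{3h}\Big].$$
If $t\ge0$, the AM–GM inequality bounds the bracket below by $(1-t)^2+t^2h^{-1/3}\ge1/(1+h^{1/3})$. If $t<0$, then $|t|\le g$ bounds it below by $(1-t)^2-t^2\ge1$. This proves the first inequality.

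The second follows from (F5). Since $1\le\lambda^2\le s$, it gives $2m\le s+s^{7/6}\le2s^{7/6}$, which is the third. ∎

## 3. The sharp bound for nearly regular graphs

For $\Delta\ge1$, call a graph **$\Delta$-clean** if every vertex satisfies
$$\Delta^{39/40}\le d_i\le\Delta\qquad\text{and}\qquad p_i\le\Delta^{5/6}.$$
Here $d_i$ and $p_i$ are computed in that graph. The graph with no vertices counts as clean.

**Lemma 5.** A graph of maximum degree at most $\Delta$ has a $\Delta$-clean induced subgraph containing all but at most $n\Delta^{39/40}+\Delta^{1/6}s$ of its edges.

*Proof.* Repeatedly delete a vertex that violates one of the conditions in the current graph. Deletions for low degree remove at most $n\Delta^{39/40}$ edges in total. By (F3), no deletion increases $s^+$, and every other deletion decreases it by more than $\Delta^{5/6}$. There are therefore at most $s\Delta^{-5/6}$ other deletions, each removing at most $\Delta$ edges. ∎

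**Proposition 6.** Let $G$ be a nonempty $\Delta$-clean graph and put $\eta=\Delta^{-1/60}$. Then

(a) $(1+O(\eta))\,s\ge2\sum_id_i^{2/3}$;

(b) $(1+O(\eta))\,s\ge\lambda^2+2m\lambda^{-1/3}$.

*Proof.* **Step 1: basic estimates.** Theorem 4 gives $m\le\Delta^{1/3}s$. Hence
$$\sum_{i\sim j}|P_{ij}|\le\sqrt{2ms}\le2\Delta^{1/6}s,\qquad n\le2m\Delta^{-39/40}\le2\Delta^{-77/120}s. \tag{2}$$
The absolute row sums of $P\circ P-2A\circ P$ are at most $p_i+2\sqrt{d_ip_i}\le3\Delta^{11/12}$. So (F2) gives $A\succeq-3\Delta^{11/12}I$. Together with (F1), this yields
$$\|N\|\le3\Delta^{11/12},\qquad\|N^2\|_F^2\le\|N\|\operatorname{tr}N^3\le3\Delta^{23/12}s. \tag{3}$$

Split $P=S+L$, where $S$ consists of the diagonal and all entries of absolute value greater than $1$. The absolute row sums of $S$ are at most $1+p_i$. Thus
$$s=\|S\|_F^2+\|L\|_F^2,\qquad\|S\|\le2\Delta^{5/6}. \tag{4}$$

**Step 2: the large entries.** Put $b_i=\max(a_i,\Delta^{1/4})$. By (2),
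$$\sum_ib_i^2\le\|S\|_F^2+n\Delta^{1/2}\le\|S\|_F^2+O(\eta s). \tag{5}$$
By (F2), $\sum_{i,j}N_{ij}^3/\sqrt{b_ib_j}\ge0$. On edges we use $(t-1)^3\le t^3+3t-1$ with $t=P_{ij}$. This gives
$$\sum_{i\sim j}\frac1{\sqrt{b_ib_j}}\le\sum_{i,j}\frac{|P_{ij}|^3}{\sqrt{b_ib_j}}+3\Delta^{-1/4}\sum_{i\sim j}|P_{ij}| .$$
In the first sum on the right, the entries of $S$ contribute at most $\|S\|_F^2$, because $|P_{ij}|\le\sqrt{b_ib_j}$. The entries of $L$ contribute at most $\Delta^{-1/4}s$. By (2),
$$\sum_{i\sim j}\frac1{\sqrt{b_ib_j}}\le\|S\|_F^2+O(\eta s). \tag{6}$$

**Step 3: the small entries.** Let $W=\operatorname{diag}(d_i^{-1/2})$ and $B=WPW=WAW+WNW$. The normalized adjacency matrix $WAW$ has norm $1$. Using (3) and the degree bound, we get
$$\|B\|\le1+O(\eta),\qquad\|B\|_F\le\Delta^{-39/40}\sqrt s .$$
Now $A^2=L^2+(SP+LS+N^2)$. By (3) and (4), the matrix in parentheses has Frobenius norm $O(\Delta^{23/24}\sqrt s)$. Since $\frac{23}{24}-\frac{39}{40}=-\frac1{60}$,
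$$\operatorname{tr}(BA^2)\le\|L\|_F^2+O(\eta s).$$

Let $u_i$ be column $i$ of $WA$. By (F1),
$$\sum_iu_i^TNu_i\le\sum_iu_i^TPu_i=\operatorname{tr}(BA^2).$$
Evaluate the nonnegative form $N$ at $u_i+d_i^{1/6}\mathbf e_i$, where $\mathbf e_i$ is the standard basis vector. This gives
$$u_i^TNu_i\ge2d_i^{1/6}\sum_{j:\,j\sim i}d_j^{-1/2}(1-P_{ij})-d_i^{1/3}b_i .$$
Sum over $i$. By (2), the terms containing $P_{ij}$ total $O(\Delta^{1/3-39/80}s)=O(\eta s)$. Therefore
$$2\sum_{i\sim j}d_i^{1/6}d_j^{-1/2}-\sum_id_i^{1/3}b_i\le\|L\|_F^2+O(\eta s). \tag{7}$$

**Step 4: proof of (a).** Add (5), (6) and (7) with weights $\frac23$, $\frac13$ and $1$. The right side is $s+O(\eta s)$. On the left, distribute each vertex term equally among the edges at that vertex.

For an unordered edge $uv$, put $x=d_u^{-1/6}$, $y=d_v^{-1/6}$, $r=b_ux^2$ and $r'=b_vy^2$. This edge receives
$$Q=x^2\Big(\frac23r^2-r\Big)+y^2\Big(\frac23r'^2-r'\Big)+\frac{2xy}{3\sqrt{rr'}}+\frac{2(x^4+y^4)}{xy}.$$
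We use $1/\sqrt{rr'}\ge2-(r+r')/2$, then
$$\frac23(xr)^2-xr\Big(x+\frac y3\Big)\ge-\frac38\Big(x+\frac y3\Big)^2,$$
and the symmetric inequality for $r'$. These give
$$Q\ge-\frac5{12}(x^2+y^2)+\frac56xy+\frac{2(x^4+y^4)}{xy}.$$
With $z=x/y+y/x\ge2$, it follows that
$$Q-2(x^2+y^2)\ge xy\Big(2z^2-\frac{29}{12}z-\frac{19}6\Big)=xy\,(z-2)\Big(2z+\frac{19}{12}\Big)\ge0 .$$
The sum of $x^2+y^2$ over all edges is $\sum_id_i^{2/3}$. This proves (a).

**Step 5: proof of (b).** As in (1), $\sum_ib_i^2\ge\sum_{i\sim j}b_ib_j/\sqrt{d_id_j}$. Add (5) and (6) with weights $\frac13$ and $\frac23$. The AM–GM inequality and (F5) give
$$\|S\|_F^2+O(\eta s)\ge\sum_{i\sim j}(d_id_j)^{-1/6}\ge2m\lambda^{-1/3}.$$
Also $\|L\|_F\ge\lambda-\|S\|$ and $\Delta^{39/40}\le\lambda\le\sqrt s$. By (4),
$$\|L\|_F^2\ge\lambda^2-2\lambda\|S\|\ge\lambda^2-O(\eta s).$$
Adding the two estimates proves (b). ∎

## 4. Proofs of Theorems 1 and 3

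**Lemma 7.** Every graph satisfies $\sum_id_i^{4/3}\le(2s)^{4/3}$.

*Proof.* Put $\nu_i=(N^2)_{ii}$. Cauchy–Schwarz gives $\nu_i^2\le a_i(N^3)_{ii}$. By Hölder's inequality and (F1),
$$\sum_i\nu_i^{4/3}\le\Big(\sum_ia_i^2\Big)^{1/3}(\operatorname{tr}N^3)^{2/3}\le s^{4/3}.$$
The vector $(p_i)$ also has $\ell^{4/3}$-norm at most $s$, and $d_i=p_i+\nu_i$. ∎

**Lemma 8.** If $m\to\infty$ and $s\le4m^{6/7}$, then
$$(1+o(1))\,s\ge\max\{2(2m)^{6/7},\ 4mn^{-1/4}\}.$$

*Proof.* Define the real number $q$ by $2m=q^7$, so that $s=O(q^6)$. Put $\Delta=q^{3.01}$.

By Lemma 7, the vertices of degree greater than $\Delta$ meet $O(q^8\Delta^{-1/3})=O(q^{7-1/300})$ edges. Any other edge $uv$ with an end of degree less than $q^{2.98}$ has $(d_ud_v)^{1/6}\le q^{1-1/600}$. By Theorem 4, there are $O(q^{7-1/600})$ such edges.

Thus the vertices with degrees in $[q^{2.98},\Delta]$ span $(1-o(1))m$ edges, and there are at most $q^{4.02}$ of them. Apply Lemma 5 to the graph they induce. It removes at most $q^{4.02}\Delta^{39/40}+\Delta^{1/6}s=O(q^{6.96})$ further edges. We obtain a $\Delta$-clean induced subgraph $G'$ with $m'=(1-o(1))m$ edges.

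Let $\mu$ be the largest eigenvalue of $G'$. In $G'$, the AM–GM inequality and (F5) give
$$\sum_id_i^{2/3}\ge\sum_{i\sim j}(d_id_j)^{-1/6}\ge2m'\mu^{-1/3}.$$
By Proposition 6 and (F3),
$$(1+o(1))\,s\ge\max\{4m'\mu^{-1/3},\ \mu^2+2m'\mu^{-1/3}\}. \tag{8}$$

Write $\mu=x(2m')^{3/7}$. The right side of (8) equals
$$(2m')^{6/7}\max\{2x^{-1/3},\,x^2+x^{-1/3}\}\ge2(2m')^{6/7},$$
where we use the first term for $x\le1$ and the second for $x\ge1$.

Alternatively, write $\mu=yn^{3/4}$ and use $\mu^2\ge2m'\mu/n$. The right side of (8) is then at least
$$2m'n^{-1/4}\max\{2y^{-1/3},\,y+y^{-1/3}\}\ge4m'n^{-1/4}.\qquad∎$$

**Proof of Theorem 1.** If $s>4m^{6/7}$, the lower bound is immediate. Otherwise it follows from Lemma 8.

For the upper bound, take the least prime $q$ such that $\Gamma_q$ has at least $m$ edges. The prime number theorem gives $q^7\sim2m$. Delete vertices one at a time until at most $m$ edges remain, and then add $O(q^3)$ disjoint copies of $K_2$ to obtain exactly $m$ edges. By (F3) and (F6), the resulting graph has $s^+\le(2+o(1))q^6$. ∎

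**Proof of Theorem 3.** Since $s^-\le2m$, the upper bound follows once we show $s\ge(4-o(1))mn^{-1/4}$. We may suppose that $s\le4mn^{-1/4}$. Then $m\to\infty$, because $s\ge1$. Also $s\ge\lambda^2\ge(2m/n)^2$ gives $m\le n^{7/4}$, and hence $s\le4m^{6/7}$. So Lemma 8 applies.

For the lower bound, take the largest prime $q$ such that $\Gamma_q$ has at most $n$ vertices, and add isolated vertices. By (F6), $s^-/s^+\sim q/2\sim n^{1/4}/2$. ∎

## 5. Edges between very different degrees

In a $d$-regular graph, the number of edges can be of order $d^{1/3}s$. The next lemma saves a power of $d$ for unbalanced sets of edges.

**Lemma 9.** Let $0<c\le1/7$ and $d\ge2$. Let $U,V$ be disjoint vertex sets in $G$. Suppose that every vertex of $U$ has degree at most $d$ in $G$, and that every vertex of $V$ has at least $d^{1+c}$ neighbours in $U$. Then the number $M$ of edges between $U$ and $V$ satisfies
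$$M\ll d^{(1-c)/3}(\log d)\,s .$$

*Proof.* Assume $M>0$ and put $\kappa=s/M$. We may assume $\kappa\le1/8$. For $i\in V$, let $k_i$ be its number of neighbours in $U$. For each power of two $k$, define
$$V_k=\{i\in V:\ k\le k_i<2k,\ \ p_i\le2\kappa k_i\},\qquad M_k=\sum_{i\in V_k}k_i,\qquad s_k=\sum_{i\in V_k}p_i .$$
The vertices with $p_i>2\kappa k_i$ account for at most $M/2$ of the edges, so $\sum_kM_k\ge M/2$.

Sort the nonempty classes by the residue of $\log_2k$ modulo $\lceil2\log_2d\rceil$. This gives a set $\mathcal K$ of values of $k$, any two differing by a factor of at least $d^2$, with
$$\sum_{k\in\mathcal K}M_k\gg M/\log d .$$
From now on $k$ ranges over $\mathcal K$. Note that $k\ge d^{1+c}/2$. Put
$$Z_k=A[U,V_k],\qquad Y_k=k^{-1/2}Z_kZ_k^T,\qquad T_k=\langle P[U],Y_k\rangle,$$
$$y_k=\|Y_k\|_F,\qquad y=\Big\|\sum_kY_k\Big\|_F .$$
We bound $y$ from below and from above.

**Step 1: the lower bound.** Let $i\in V_k$, and let $u$ be the indicator vector of its neighbourhood in $U$. Then
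$$-(Nu)_i\ge k_i-\sqrt{k_ip_i}\ge k_i/2,\qquad a_i\le\sqrt{2\kappa k_i}.$$
By (F1) and Cauchy–Schwarz for the form $N$,
$$u^TPu\ge u^TNu\ge\frac{(Nu)_i^2}{a_i}\gg\frac{k_i^{3/2}}{\sqrt\kappa}.$$
Thus $T_k\gg M_k/\sqrt\kappa$. Since $\sum_kT_k\le\sqrt s\,y$ and $s=\kappa M$, we get
$$y^2\gg\frac{M}{\kappa^2\log^2d}. \tag{9}$$

**Step 2: different scales are almost orthogonal.** The entries of $Z_kZ_k^T$ lie in $[0,d]$ and have sum $\sum_{i\in V_k}k_i^2\le2kM_k$. So for $k<k'$,
$$0\le\langle Y_k,Y_{k'}\rangle\le2dM_k\sqrt{k/k'} .$$
Summing the resulting geometric series gives
$$\sum_ky_k^2\le y^2\le\sum_ky_k^2+8M. \tag{10}$$

**Step 3: the third moment at one scale.** Fix $k$ and take a singular value decomposition $Z=Z_k=\sum_r\sigma_r\alpha_r\beta_r^T$, with $\sigma_1\ge\sigma_2\ge\cdots$. Then $\sum_r\sigma_r^4=ky_k^2$. Extending the singular vectors by zeros, we have
$$\sigma_r=\alpha_r^T(P-N)\beta_r\le\sum_{X\in\{P,N\}}\sqrt{(\alpha_r^TX\alpha_r)(\beta_r^TX\beta_r)} .$$
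Multiply by $\sigma_r^2$, sum over $r$ and apply Cauchy–Schwarz:
$$\sum_r\sigma_r^3\le\sum_{X\in\{P,N\}}\sqrt{\langle X[U],ZZ^T\rangle\,\langle X[V_k],Z^TZ\rangle}.$$
By (F1), the term for $N$ is at most the term for $P$. Since $\|P[V_k]\|_F^2\le s_k$ and $\|Z^TZ\|_F=k^{1/2}y_k$,
$$\sum_r\sigma_r^3\le2k^{1/2}\,T_k^{1/2}\,y_k^{1/2}\,s_k^{1/4}. \tag{11}$$

**Step 4: the large singular values.** By (F2), $Z=R+F$, where
$$R=H[U,V_k],\qquad F=(2A\circ P-P\circ P)[U,V_k].$$
The absolute row sums of $F$ are at most $3d$, because $p_j\le d_j\le d$ on $U$. Its absolute column sums are at most $2\sqrt{k_ip_i}+p_i\ll k\sqrt\kappa$. Hence $\|F\|^2\ll dk\sqrt\kappa$.

Since $H\succeq0$ and $\|H[U]\|\le d$, Cauchy–Schwarz for the form $H$ gives $R^TR\preceq d\,H[V_k]$. Since $A\preceq P$ and $p_i\le4\kappa k$ on $V_k$,
$$H[V_k]\preceq K+4\kappa kI,\qquad\text{where }K=(P-2A\circ P)[V_k].$$
The entries of $K$ are those of $P[V_k]$ up to sign, so $\|K\|_F^2\le s_k$. Altogether,
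$$Z^TZ\preceq2R^TR+2F^TF\preceq2dK+\tau I,\qquad\text{with }0<\tau\ll dk\sqrt\kappa .$$
By Weyl monotonicity, if $\sigma_r^2>2\tau$ then $\sigma_r^2\le4d\,\lambda_r(K)$, where $\lambda_r(K)$ is the $r$th largest eigenvalue of $K$. Therefore
$$ky_k^2=\sum_r\sigma_r^4\le16d^2s_k+\sqrt{2\tau}\sum_r\sigma_r^3 .$$
With (11), this gives
$$y_k^2\ll d^{1-c}s_k+d^{1/2}\kappa^{1/4}\,T_k^{1/2}y_k^{1/2}s_k^{1/4}. \tag{12}$$

**Step 5: summation.** We have $\sum T_k\le\sqrt s\,y$, $\sum y_k^2\le y^2$ and $\sum s_k\le s$. Hölder's inequality therefore gives $\sum_kT_k^{1/2}y_k^{1/2}s_k^{1/4}\le\sqrt s\,y$. By (10) and (12),
$$y^2\ll M+d^{1-c}s+d^{1/2}\kappa^{1/4}\sqrt s\,y,$$
and so $y^2\ll M+d^{1-c}s+d\kappa^{1/2}s$. Comparing this with (9), we find
$$(\log d)^{-2}\ll\kappa^2+d^{1-c}\kappa^3+d\kappa^{7/2}.$$
Since $(1-c)/3\ge2/7$, whichever term on the right is largest gives $\kappa\gg d^{-(1-c)/3}/\log d$. ∎

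## 6. Proof of Theorem 2

Discard isolated vertices, so that $n\le2s$ by (F4). Put
$$\Phi=\sum_{d_v\ge D}d_v^{2/3},\qquad\Psi=\sum_vd_v^{2/3}.$$
Fix $0<c\le1/600$. Below, $o(\cdot)$ refers to $D\to\infty$ with $c$ fixed, uniformly in $G$. We first prove
$$(2-600c)\,\Phi\le s+o(s+\Psi). \tag{13}$$

Give each edge a weight equal to the sum of $d_v^{-1/3}$ over its ends $v$ with $d_v\ge D$. The total weight is $\Phi$. Call an edge $ij$ with $d_i\ge d_j$ *long* if $d_i\ge d_j^{1+3c}$, and *short* otherwise.

**Step 1: the long edges have weight $o(s+\Psi)$.** Those with $d_j<D^{1/4}$ have total weight at most $nD^{1/4}D^{-1/3}=o(s)$.

Group the others by the power of two $d\ge D^{1/4}$ for which $j$ lies in $U_d=\{v:d/2<d_v\le d\}$. Each edge in this group has weight at most $3d^{-1/3}$. There are two cases for its other end $i$.

* Suppose $i$ has at least $d^{1+c}$ neighbours in $U_d$. Then $i\notin U_d$. By Lemma 9, all such edges together have weight $O(d^{-c/3}(\log d)\,s)$.
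* Suppose $i$ has fewer than $d^{1+c}$ neighbours in $U_d$. Since $d_i\ge(d/2)^{1+3c}$, the edges of the group at $i$ have weight at most $3d^{2/3+c}\ll d^{-c}d_i^{2/3}$. All such edges together have weight $O(d^{-c}\Psi)$.

Summing over the powers of two $d\ge D^{1/4}$ gives $o(s+\Psi)$.

**Step 2: partition by degree.** Choose $\theta$ uniformly from $[0,1)$. Partition the vertices of degree at least $D^{1/4}$ into classes $X_t$ according to the value
$$t=\lfloor100\log\log d_v+\theta\rfloor,$$
with natural logarithms. Both ends of a short edge of positive weight have degree at least $D^{1/4}$, and their values of $\log\log d_v$ differ by at most $3c$. They are therefore separated with probability at most $300c$. Fix $\theta$ so that the edges inside classes have total weight at least
$$(1-300c)\Phi-o(s+\Psi).$$

**Step 3: clean each class.** For a nonempty class $X_t$, let $\Delta_t\ge D^{1/4}$ be the largest $G$-degree of its vertices. All these degrees are at least $\Delta_t^{0.99}$, so each edge inside $X_t$ has weight at most $2\Delta_t^{-0.33}$.

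Lemma 5 gives a $\Delta_t$-clean induced subgraph $G_t$ of $G[X_t]$. The weight lost is at most
$$2\Delta_t^{-0.33}\Big(|X_t|\Delta_t^{0.975}+\Delta_t^{1/6}s^+(G[X_t])\Big)\le2\Delta_t^{-0.015}\Big(\sum_{v\in X_t}d_v^{2/3}+s^+(G[X_t])\Big).$$
By (F3), these losses sum to $o(s+\Psi)$.

Let $d'_v\le d_v$ be the degrees in $G_t$. By Proposition 6(a), the weight of $G_t$ is at most
$$\sum_{v\in G_t}d'_v\,d_v^{-1/3}\le\sum_{v\in G_t}(d'_v)^{2/3}\le\Big(\frac12+o(1)\Big)s^+(G_t).$$
Summing over $t$ and using (F3) proves (13).

**Step 4: conclusion.** First take $c=1/600$ and a sufficiently large absolute constant $D$. Then (13) gives $\Phi\le2s+\Psi/2$. Since $\Psi\le\Phi+D^{2/3}n\le\Phi+2D^{2/3}s$, it follows that $\Psi=O(s)$. This is the second assertion of the theorem.

For any fixed $c$, inequality (13) now reads $(2-600c)\Phi\le(1+o(1))s$. Choosing $c$ small and then $D$ large proves the first assertion.

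In particular, minimum degree at least $\delta\to\infty$ implies $s\ge(2-o(1))\delta^{2/3}n$. For the matching upper bound, take the least prime $q$ with $q(q^2+1)\ge\delta$. By (F6) and the prime number theorem, $\Gamma_q$ has $s^+/n\sim2q^2\sim2\delta^{2/3}$. ∎
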